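\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}

\title{The Cost of Sub-Gaussian Mean Estimation\\ in Communication, Passes and Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
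\maketitle

\begin{abstract}
The mean of a heavy-tailed random vector in $\R^d$ with covariance at most $I$ can be estimated from $n$ samples with squared error $O((d+k)/n)$ and failure probability $e^{-k}$, even when $k/200$ samples are corrupted. The spectral estimator of Lei, Luh, Venkat and Zhang (COLT '20) achieves this with $\tO(k)$ iterations over the data, and they asked whether a constant number could suffice.

We show that high confidence has an unavoidable cost, and we determine it. When the samples are split among $m$ machines that interactively exchange $B\ge md$ bits, the minimax squared error has order
\[
\frac1n\Big(d+k+\min\Big\{\sqrt{mdk},\ \frac{k^2d}{B}\Big\}\Big),
\]
up to logarithmic factors in $B$, whenever this quantity is below one. For uncorrupted i.i.d.\ samples, an algorithm with $p$ passes and $S$ bits of memory attains the sub-gaussian rate only if $pS=\Omega(\min\{k,d\}^2)$. We give an algorithm that matches this trade-off, up to logarithmic factors, for all $S\ge d+k$. At $k\asymp d$, an algorithm built from finite-precision matrix--vector products and other sums over the data needs $\widetilde\Omega(k)$ of them, however much memory it has.

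The lower bounds are unconditional. They come from a reverse data processing inequality, derived from Talagrand's transport inequality, which bounds the error exponent of a protocol in terms of its communication divided by the dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $X_1,\dots,X_n$ be independent copies of a random vector in $\R^d$ with mean $\mu$ and covariance $\Sigma$. Fix a failure probability $\delta$ and write $k=\log(1/\delta)$. \citet{LM19} discovered an estimator whose error, with probability $1-\delta$, is at most a constant times
\[
r_\delta=\sqrt{\frac{\Tr\Sigma}{n}}+\sqrt{\frac{\|\Sigma\|\,k}{n}} .
\]
This is the \emph{sub-gaussian rate}: the empirical mean has the same guarantee for Gaussian data. Statistically, then, heavy tails cost only a constant factor.

The empirical mean has other virtues. It takes one pass, stores one vector, and can be assembled from one vector per machine. The known sub-gaussian estimators lose these properties as $k$ grows. This paper is about the following question.
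\begin{center}
\textit{How much more than averaging must an algorithm do to attain the sub-gaussian rate?}
\end{center}

\paragraph{Median-of-means paradigm}
Most estimators divide the sample into $\Theta(k)$ buckets and combine the bucket means. If they are combined by a geometric or metric median, the squared error is $O(k\Tr\Sigma/n)$ \citep{Min15,HS16}. Replacing this product by a sum requires an estimate that is central in every direction at once. By \citet{DL22}, \citet{DKP20} and \citet{HLZ20}, it is enough to reweight the bucket means so that their covariance has small operator norm.

\paragraph{Computational considerations}
\citet{Hop20} gave the first polynomial-time sub-gaussian estimator, and \citet{CFB19} gave a faster one. \citet{DL22} and \citet{LLVZ20} reached time $\tO(nd+k^2d)$.\footnote{The notation $\tO$ and $\widetilde\Omega$ suppresses powers of $\log(2nd)$.} The algorithm of Lei et al.\ runs the power method $\tO(k)$ times on reweighted bucket means and tolerates $k/200$ adversarial points. Its authors asked whether the number of iterations can be made constant, which would give a linear-time estimator. With $O(d)$ words of memory, clipped stochastic gradient descent achieves squared error about $(\Tr\Sigma+k\sqrt{\|\Sigma\|\Tr\Sigma})/n$ \citep{DNPSV24}, improving on \citet{TPBR22}. This is still polynomially larger than $r_\delta^2$. We know of no published lower bound that explains either gap.

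\paragraph{Our results}
Let $\cP_{d,t}$ be the class of distributions on $\R^d$ with $\|\mu\|\le1$, $\Sigma\preceq I$ and $\Tr\Sigma\le t$, and let $\cP_d=\cP_{d,d}$. The \emph{radius} of an algorithm on a class is the smallest error that it guarantees with probability $1-\delta$. Its \emph{robust radius} is defined in the same way, except that an adversary may replace $k/200$ samples. Section~\ref{sec:prelim} gives the formal definitions. The first theorem determines the robust radius for distributed data.

\begin{theorem}[communication]\label{thm:comm}
Let $k\ge1$, let the $n$ samples be divided evenly among $m\le n$ machines, and let $B\ge md$. Put
\[
\rho^2=\min\left\{1,\ \frac1n\Big(d+k+\min\Big\{\sqrt{mdk},\ \frac{k^2d}{B}\Big\}\Big)\right\}.
\]
Every interactive protocol with $B$ bits has robust radius $\Omega(\rho)$ on $\cP_d$. There is a protocol with $\tO(B)$ bits and at most three rounds whose robust radius on $\cP_d$ is $O(\rho)$.
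\end{theorem}

For example, take $k=d$ and let $m$ be a large constant. One vector per machine gives squared error of order $\sqrt m\,d/n$. No protocol with $o(d^2)$ bits improves on this by more than an absolute constant, and $d^2$ is about the cost of sending all the bucket means. The term $k^2d/B$ does not depend on the adversary: for clean samples it remains necessary, up to a logarithm, whenever $kd/B\le(md/k)^{1/4}$ (Proposition~\ref{prop:lower}).

The next two lower bounds concern clean i.i.d.\ samples. Write $h=\min\{d,\lfloor k\rfloor\}$. On $\cP_{d,h}$ we have $r_\delta\le2\sqrt{k/n}$, so both bounds apply to every sub-gaussian estimator in the respective model.

\begin{theorem}[passes and memory]\label{thm:stream}
Let $k\ge 1$.
\begin{enumerate}
\item[(i)] For every $\kappa\ge1$ there are $c_\kappa,C_\kappa>0$ with the following property. If $n\ge C_\kappa k$ and a streaming algorithm with $p$ passes and $S$ bits has radius at most $\kappa\sqrt{k/n}$ on $\cP_{d,h}$, then $pS\ge c_\kappa h^2$.
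\item[(ii)] For every $t\in[1,d]$ and $S\ge d+k$, there is a streaming algorithm with $\tO(S)$ bits and $\tO(1+h^2/S)$ passes whose robust radius on $\cP_{d,t}$ is $O(\sqrt{(t+k)/n})$.
\end{enumerate}
\end{theorem}

Iterative estimators typically access the bucket means $Z_i$ through sums $\sum_i\phi_i(Z_i)$. We call such a sum a \emph{sweep}. The functions $\phi_i$ may be nonlinear and may be chosen adaptively. Examples are a product of the reweighted data matrix with a vector, a clipped gradient, a list of distances to a point, and a coordinate-wise count.

\begin{theorem}[iterations]\label{thm:sweep}
Let $\kappa,c_\kappa,C_\kappa$ and $n$ be as in Theorem~\ref{thm:stream}(i). If an algorithm accesses the data only through sweeps and has radius at most $\kappa\sqrt{k/n}$ on $\cP_{d,h}$, then in the worst case its sweeps return at least $c_\kappa h^2$ bits in total. No restriction is placed on its memory or on its computation between sweeps.
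\end{theorem}

When $k\asymp d$ and words have polylogarithmic length, a matrix--vector product with $\Theta(k)$ bucket means returns $\tO(k)$ bits. Hence $\widetilde\Omega(k)$ products are needed. The question of Lei et al.\ therefore has a negative answer: in this regime their iteration count is optimal up to logarithmic factors, whatever reweighting or rounding scheme accompanies the power method. Our results do not rule out a linear-time algorithm with unrestricted random access to the data; see Section~\ref{sec:final}.

\paragraph{Other related works}
Communication lower bounds for mean estimation were developed by \citet{DJWZ14}, \citet{GMN14} and \citet{BGMNW16}. They concern expected error, for which about $md$ bits are necessary and sufficient. \citet{LS26} study heavy-tailed mean estimation from one-bit messages. \citet{DKPP22} give small-memory streaming algorithms for outlier-robust estimation, without the sub-gaussian dependence on $\delta$. The passage from communication bounds to multi-pass memory bounds goes back to \citet{AMS99}, and \citet{DH22} use it for planted statistical problems. The dependence of memory on $\delta$ has been studied for frequency moments \citep{JW13,SWZ26}.

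Our key inequality is related to reverse hypercontractivity \citep{MORSS06} and to the lower bounds for Gap-Hamming \citep{CR12} and correlation estimation \citep{HLPS19}. Its proof combines the transport inequality of \citet{Tal96} with the standard bound on entropy after Gaussian smoothing in terms of transport cost \citep{BGL01}. \citet{CHLLN23} showed that outliers chosen after seeing the inliers can conceal a mean better than independent outliers can. The same distinction appears in the two parts of Proposition~\ref{prop:lower}.

\paragraph{Technical overview}
Suppose that the inliers have mean $-v$ and that a few outliers sit near $Rv$, so that the empirical mean is close to zero. To tell this from centered noise, an algorithm must detect a rank-one spike in the data matrix. The power method does so cheaply with constant probability. Thus no lower bound can come from showing that the transcripts in the two cases are close, which is how data processing inequalities are normally used.

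We show instead that most transcripts which occur under pure noise remain \emph{possible} under the spike, with probability smaller by a factor of at most $\exp(O(m+RB/d))$. We arrange that the data of each machine, taken alone, are exactly Gaussian. A transcript confines these data to a set of measure $e^{-b}$, say. By Talagrand's inequality, conditioning on that set moves the data matrix by a squared Frobenius distance of at most $2b$ on average. The spike enters through a random combination of the rows, which picks up only a small part of this displacement. As a result, the log-likelihood of a typical direction $v$ falls by only $O(1+Rb/d)$. These losses add across machines. A protocol that fails with probability $e^{-k}$ therefore needs $B\gtrsim kd/R$.

The algorithms are assembled from known tools. We use a spectral filter with a Schatten-norm potential, as in \citet{DKKLT22} and \citet{DKPP22}. Running it on each machine separately gives the term $\sqrt{mdk}$. Running it on sketches of groups of buckets gives $k^2d/B$. Computing its scores in batches gives the streaming algorithm.

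\paragraph{Organization}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:rdpi} proves the reverse data processing inequality, and Section~\ref{sec:hide} applies it to mean estimation. Section~\ref{sec:alg} gives the algorithms and completes the proofs of the three theorems. The appendices state the facts that we cite and analyze the filter.

\section{Preliminaries and Assumptions}\label{sec:prelim}
Logarithms are natural, $k=\log(1/\delta)\ge1$, and $c,C,C_0,C_1,\dots$ are positive absolute constants. Every algorithm has free access to a read-only random tape that is independent of its input. It may perform arbitrary measurable computations. An \emph{adversary} knows the distribution and the samples, but not the tape, and replaces at most $k/200$ samples. The radius of an algorithm on a class $\cP$ is the least $\rho$ such that $\Pr(\|\widehat\mu-\mu\|>\rho)\le\delta$ for every distribution in $\cP$. For the robust radius, this must also hold for every adversary.

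\begin{definition}[protocol]
Each of $m$ machines holds a consecutive block of $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ samples. The machines write at most $B\ge1$ bits on a common blackboard. The blackboard and the tape determine who writes next, when to stop, and the final output.
\end{definition}

Our lower bounds hold for any fixed partition in which no machine has more than $2n/m$ samples.

\begin{definition}[streaming algorithm]
The algorithm reads $X_1,\dots,X_n$ in order, $p$ times, and keeps $S\ge1$ bits between consecutive samples. Its output is a function of its final state and the tape.
\end{definition}

\begin{definition}[sweep]
Fix $K$ disjoint buckets of $\lfloor n/K\rfloor$ samples each, where $k\le K\le n$, and let $Z_1,\dots,Z_K$ be their means. In a sweep, the algorithm chooses $D,b\ge1$ and functions $\phi_i:\R^d\to(\mathbb Z/2^b\mathbb Z)^D$. It receives the $Db$ bits of $\sum_i\phi_i(Z_i)$.
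\end{definition}

\section{A Reverse Data Processing Inequality}\label{sec:rdpi}
Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\Gamma$ denote the standard Gaussian measure on matrices of the relevant size. For $g\in\R^d$ and $u\in\R^r$ with $\|u\|^2\le d/2$, let $Q_{g,u}$ be the law of the $r\times d$ matrix
\begin{equation}\label{eq:spike}
A=\frac{ug^T}{\sqrt d}+\Big(I-\frac{uu^T}{d}\Big)^{1/2}W,\qquad W\sim\Gamma .
\end{equation}
Call a finitely supported random vector $u$ \emph{$\beta$-spread} if $\|u\|^2\le d/2$ always and $\E uu^T\preceq\beta I$.

\begin{lemma}[key lemma]\label{lem:key}
Let $u$ be $\beta$-spread and let $E\subseteq\R^{r\times d}$ satisfy $\Gamma(E)>0$. Put $L(g)=\E_uQ_{g,u}(E)/\Gamma(E)$. Then
\[
\E_{g\sim\gamma}L(g)=1\qquad\text{and}\qquad \E_{g\sim\gamma}\log\frac1{L(g)}\le\frac{2\beta}{d}\log\frac1{\Gamma(E)} .
\]
\end{lemma}
\begin{proof}
Fix $u$ and draw $g\sim\gamma$ in \eqref{eq:spike}. The pairs formed by a column of $A$ and the corresponding coordinate of $g$ are independent centered Gaussians. In each pair the column has covariance $I$, the coordinate has variance $1$, and their cross-covariance is $u/\sqrt d$. We can therefore generate the triple $(u,A,g)$ in another order: draw $u$ and $A\sim\Gamma$ independently, and then draw $g$ from
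\[
N_{A,u}=\cN\big(A^Tu/\sqrt d,\ (1-\|u\|^2/d)I\big).
\]
By Bayes' rule, $L$ is the density with respect to $\gamma$ of the law of $g$ given $A\in E$. This proves the first claim. It also shows that $\gamma=\E N_{A,u}$ and $L\gamma=\E N_{A',u}$, where $A'\sim\Gamma(\cdot\mid E)$ is independent of $u$.

By Fact~\ref{fact:t2}, we can couple $A$ and $A'$ so that $\E\|A-A'\|_F^2\le2\log(1/\Gamma(E))$. Take $u$ independent of this pair. Joint convexity of relative entropy gives
\[
\E_\gamma\log\frac1L=\KL(\gamma\,\|\,L\gamma)\le\E\,\KL(N_{A,u}\|N_{A',u})
=\E\,\frac{\|(A-A')^Tu\|^2}{2(d-\|u\|^2)}\le\frac\beta d\,\E\|A-A'\|_F^2 .\qedhere
\]
\end{proof}

Now let machine $j$ hold a matrix $A_j\in\R^{r_j\times d}$, for $j=1,\dots,m$. Under $\Gamma$, all entries are independent standard Gaussians. To define the planted law $Q$, let
\[
V=\{g\in\R^d:\ 1/10\le\|g\|/\sqrt d\le2\}.
\]
Markov's inequality and the Chernoff bound for $\chi^2_d$ give $\gamma(V)\ge1-1/4-(e/100)^{d/2}\ge1/2$. Under $Q$, draw $g\sim\gamma(\cdot\mid V)$ and $\beta$-spread vectors $u_1,\dots,u_m$, all independently. Then draw the matrices $A_j\sim Q_{g,u_j}$ independently.

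\begin{lemma}[protocols]\label{lem:protocol}
Let $F$ be an event determined by the transcript and the tape of a $B$-bit protocol, and let $\alpha=4\beta/d$. Then
\[
Q(F)\ \ge\ e^{-2m}\,2^{-\alpha B}\,\Gamma(F)^{1+\alpha}.
\]
If $\Gamma(F)\ge1/2$, the right-hand side is at least $\frac12\exp(-2m-6\beta B/d)$.
\end{lemma}
\begin{proof}
Fix the tape. The inputs that produce a given complete transcript $\omega$ form a product set $E_1\times\dots\times E_m$. Suppose that $\Gamma(\omega)>0$, and let $L_j$ be the function of Lemma~\ref{lem:key} for $E_j$. Since $\E_\gamma(\log L_j)_+\le\E_\gamma L_j=1$, that lemma gives
\[
\E_\gamma\Big(\log\frac1{L_j}\Big)_+\le1+\frac{2\beta}d\log\frac1{\Gamma(E_j)} .
\]
Conditioning on $V$ at most doubles this expectation. By Jensen's inequality,
\[
\frac{Q(\omega)}{\Gamma(\omega)}=\E\Big[\prod_jL_j(g)\Bigm|g\in V\Big]
\ge\exp\Big(-2m-\alpha\sum_j\log\frac1{\Gamma(E_j)}\Big)=e^{-2m}\,\Gamma(\omega)^\alpha .
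\]
At most $2^B$ transcripts belong to $F$, so convexity gives $\sum_{\omega\in F}\Gamma(\omega)^{1+\alpha}\ge2^{-\alpha B}\Gamma(F)^{1+\alpha}$. Averaging over the tape and applying Jensen's inequality again proves the first claim. The second follows from $\alpha(B+1)\log2\le6\beta B/d$.
\end{proof}

As a first application, the randomness in the power method cannot be removed cheaply. If the rows of $A$ are split into $m$ blocks, the norms of the blocks determine $\|A\|$ within a factor $\sqrt m$. A deterministic protocol cannot do much better without sending a constant number of bits per entry.

\begin{corollary}[operator norm]
Let $m\ge10^4$ divide $d$, and split the rows of $A\in\R^{d\times d}$ evenly among $m$ machines. A deterministic protocol whose output $z$ always satisfies $\|A\|\le z\le\sqrt m\,\|A\|/100$ uses $\Omega(d^2)$ bits.
\end{corollary}
\begin{proof}
Let each $u_j$ be uniform on $\{\pm\sqrt{m/2}\}^{d/m}$, so that $\beta=m/2$. Let $F=\{z\le0.03\sqrt{md}\}$. Then $\Gamma(F)\ge\Gamma(\|A\|\le3\sqrt d)\ge1/2$. Write $u$ for the concatenation of the $u_j$. Under $Q$, given $u$ and $g$, the number $u^TAg/(\|u\|\|g\|)$ is Gaussian with mean at least $0.07\sqrt{md}$ and variance at most one. Hence $Q(F)\le e^{-0.0008md}$. Lemma~\ref{lem:protocol} now gives $3B/d\ge0.0008d-3\ge0.0005d$.
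\end{proof}

\section{Hiding the Mean}\label{sec:hide}
All our lower bounds for mean estimation follow from the next statement.

\begin{proposition}\label{prop:lower}
Suppose that $m\le k/20$, that no machine holds more than $2n/m$ samples, and that $1\le R\le kd/(48B)$. Every $B$-bit protocol satisfies the following on $\cP_d$.
\begin{enumerate}
\item[(a)] If $R^2\le md/k$, its squared robust radius is at least $c\min\{1,Rk/n\}$.
\item[(b)] If $R^4\le md/k$, its squared radius is at least $c\min\{1,Rk/(n\log(R+1))\}$.
\end{enumerate}
\end{proposition}

\subsection{The hard distributions}
Fix $s>0$, which will govern the number of outliers, such that
\begin{equation}\label{eq:param}
q:=sR/n\le1\qquad\text{and}\qquad24sR^2\le md .
\end{equation}
For $\|v\|\le2$ and $\theta\in\{0,(R+1)^{-2}\}$, let $P_{v,\theta}$ be the law of
\[
X=\frac{\xi}{4\sqrt q}\,(W+\eta v).
\]
Here $\xi\sim\mathrm{Bernoulli}(q)$, $W\sim\gamma$, and $\eta$ equals $R$ with probability $\theta$ and $-1$ otherwise. The three variables are independent. We call a sample \emph{active} if $\xi=1$, and we write $P_0$ for the law with $v=0$.

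Since $\E\eta^2\le2$, we have $\E XX^T\preceq\frac9{16}I$, so all these laws belong to $\cP_d$. The mean of $P_0$ is zero. Since $\E\eta\le-1/2$,
\begin{equation}\label{eq:sep}
\text{the mean of }P_{v,\theta}\text{ has norm at least }\sqrt q/80\quad\text{when }\|v\|\ge1/10 .
\end{equation}

Let $\mathcal C$ be the event that every machine has at most $4sR/m$ active samples. By Markov's inequality and independence, $\Pr(\mathcal C)\ge2^{-m}$. We define an auxiliary law $\sfQ$ on inputs in three steps.
\begin{enumerate}
\item Draw the activity indicators $\xi=(\xi_1,\dots,\xi_n)$ conditioned on $\mathcal C$.
\item On each machine $j$, draw a vector $u_j$ indexed by its active samples. Its entries independently equal $R$ with probability $1/(R+1)$ and $-1$ otherwise, conditioned on at most $8s/m$ entries being $R$. Samples with entry $R$ are \emph{outliers}, and those with entry $-1$ are \emph{inliers}.
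\item Draw $g\sim\gamma(\cdot\mid V)$ and independent matrices $A_j\sim Q_{g,u_j}$. The active samples of machine $j$ are the rows of $A_j/(4\sqrt q)$. Its other samples are zero.
\end{enumerate}
Before the conditioning in step 2, the entries of $u_j$ have mean $0$ and variance $R$. The conditioning event has probability at least $1/2$ by Markov's inequality. Therefore, for each $\xi\in\mathcal C$,
\begin{equation}\label{eq:u}
\E u_ju_j^T\preceq2RI\qquad\text{and}\qquad\|u_j\|^2\le\frac{4sR+8sR^2}{m}\le\frac{12sR^2}m\le\frac d2 .
\end{equation}
Thus, given $\xi$, we are in the setting of Lemma~\ref{lem:protocol} with $\beta=2R$.

\subsection{Comparison with valid inputs}
The law $\sfQ$ is not an input on which an estimator is required to succeed, because \eqref{eq:spike} makes the samples slightly dependent. We must remove this dependence in a way that preserves exponentially small probabilities.

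\begin{lemma}[comparison]\label{lem:compare}
Let $F$ be an event determined by the input and the tape. Below, $v$ ranges over all vectors with $1/10\le\|v\|\le2$.
\begin{enumerate}
\item[(a)] Suppose that $\Pr(F)\le\delta$ for samples from every $P_{v,0}$ and for every adversary that replaces at most $8s$ of them. Then $\sfQ(F)^2\le2^me^s\delta$.
\item[(b)] Suppose that $\Pr(F)\le\delta$ for clean samples from every $P_{v,\theta}$ with $\theta=(R+1)^{-2}$. Then
\[
\sfQ(F)^2\le4^m(R+1)^{8s}\exp\big(144s^2R^4/(md)\big)\,\delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove the bounds conditionally on each $g\in V$. Put $v=g/\sqrt d$.

(a) Condition also on $\xi$ and the $u_j$. The submatrix of $A_j$ formed by the inlier rows has independent Gaussian columns. Its $l$th column has mean $-v_l\mathbf 1$ and covariance $I-\mathbf 1\mathbf 1^T/d$, where $\|\mathbf 1\|^2\le4sR/m$. Define $\sfQ'$ by changing this covariance to $I$ and keeping the conditional law of the outlier rows given the inlier rows. The likelihood ratio of $\sfQ$ to $\sfQ'$ then involves only the inlier rows. Fact~\ref{fact:chi}, applied to these $md$ columns, gives
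\[
\sfQ(F)^2\le\exp\Big(md\Big(\frac{4sR}{md}\Big)^2\Big)\sfQ'(F)\le e^s\,\sfQ'(F),
\]
where the last step uses \eqref{eq:param}. By Jensen's inequality, the same bound holds after averaging over $\xi$ and the $u_j$.

Consider the following adversary for $P_{v,0}$. It reads $\xi$ from the positions of the nonzero samples and does nothing if $\mathcal C$ fails. Otherwise it draws the $u_j$ as in step 2 and resamples the outlier rows from their conditional law given the inlier rows. It changes at most $8s$ samples. Given $\mathcal C$, its output has law $\sfQ'$. Hence $\sfQ'(F)\le2^m\delta$.

(b) Define $\sfQ''$ by changing the column covariance $I-u_ju_j^T/d$ of each $A_j$ to $I$. By Fact~\ref{fact:chi} and \eqref{eq:u}, and after averaging as above,
\[
\sfQ(F)^2\le\exp\big(144s^2R^4/(md)\big)\,\sfQ''(F).
\]
Under $\sfQ''$, the law of the input given the labels $(\xi,u)$ equals its law under $P_{v,\theta}^{\otimes n}$ given the labels $(\xi,\eta)$. It remains to compare the probabilities of the labels. The conditionings in steps 1 and 2 contribute a factor of at most $4^m$. Each of the at most $8s$ outliers contributes $(R+1)^{-1}/\theta=R+1$, and each inlier contributes at most $1$. Hence $\sfQ''(F)\le4^m(R+1)^{8s}\delta$.
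\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $s=\min\{k/1600,\,n/R\}$ in case (a) and $s=\min\{k/(200\log(R+1)),\,n/R\}$ in case (b). In both cases $s\le k/138$ and $R^2\le md/k$, so \eqref{eq:param} holds. It suffices to show that the relevant radius $\rho$ is at least $\sqrt q/160$. Suppose that it is smaller, and let $F=\{\|\widehat\mu\|\le\rho\}$.

For clean samples from $P_0$ we have $\Pr(F\mid\mathcal C)\ge1-2^m\delta\ge1/2$. Given $\xi$, the rescaled active samples have law $\Gamma$. Apply the first inequality of Lemma~\ref{lem:protocol} for each $\xi\in\mathcal C$, average using Jensen's inequality, and then apply its second statement. Since $k\ge20m\ge20$, we obtain
\begin{equation}\label{eq:low}
\sfQ(F)^2\ge\tfrac14\exp(-4m-24RB/d)\ge e^{-0.8k}.
\end{equation}

By \eqref{eq:sep}, the event $F$ implies an error larger than $\rho$ under each $P_{v,\theta}$ with $\|v\|\ge1/10$. In case (a) we also have $8s\le k/200$. So Lemma~\ref{lem:compare} applies. In case (a) it gives
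\[
\sfQ(F)^2\le\exp(0.035k+0.001k-k).
\]
In case (b) it gives
\[
\sfQ(F)^2\le\exp(0.07k+0.04k+0.008k-k).
\]
Both bounds contradict \eqref{eq:low}.
\end{proof}

\section{Matching Algorithms}\label{sec:alg}
Throughout this section the distribution lies in $\cP_{d,t}$. If a construction asks for $K>n$ buckets, we output $0$. The error is then at most $1\le\sqrt{K/n}$, which is within each bound claimed below.

\subsection{Rounding and filtering}
We first project each sample onto the ball of radius $nd$ and round its coordinates toward zero to multiples of $1/(nd)$. This moves the mean by at most $\E\|X\|^2/(nd)+1/n\le3/n$, which is negligible. The new covariance is at most $(\sqrt2+1)^2I\preceq6I$ and has trace at most $t+1$. From now on $\mu$ is the mean of the rounded distribution. Corrupted samples are rounded in the same way. Every number that we store or send will be a rational with $\tO(1)$ bits.

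Fix $\varepsilon=10^{-3}$. For points $y_1,\dots,y_\ell\in\R^D$ and weights $w\in[0,1]^\ell$, write
\[
\bar y_w=\frac{\sum_iw_iy_i}{\sum_iw_i},\qquad M_w=\sum_iw_i(y_i-\bar y_w)(y_i-\bar y_w)^T .
\]
Say that the points are \emph{$(\nu,\lambda)$-regular} if some set $H$ of at least $(1-\varepsilon)\ell$ indices satisfies
\[
\sum_{i\in H}(y_i-\nu)(y_i-\nu)^T\preceq\lambda I .
\]

\begin{figure}[ht]
\begin{mdframed}
\begin{enumerate}
\item \textbf{Input:} points $y_1,\dots,y_\ell\in\R^D$ and a bound $\lambda>0$.
\item Set $w=(1,\dots,1)$, $J=2+\lceil\log_2D\rceil$ and $T=\lceil J\log_2(2+\sum_i\|y_i\|^2/\lambda)\rceil$.
\item Repeat:
\begin{enumerate}
\item Compute the scores $\tau_i=(y_i-\bar y_w)^TM_w^{J-1}(y_i-\bar y_w)$.
\item If $\sum_iw_i\tau_i\le(200\lambda)^J$, \textbf{output} $w$.
\item Replace each $w_i$ by $w_ie^{-x\tau_i}$, where $x$ is chosen to halve $\sum_iw_i\tau_i$.
\item Round each $w_i$ down to a multiple of $\varepsilon/T$. If $\sum_iw_i<0.99\ell$, give up and \textbf{output} $(1,\dots,1)$.
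\end{enumerate}
\end{enumerate}
\end{mdframed}
\caption{\textsc{Filter}}
\end{figure}

\begin{lemma}[filter]\label{lem:filter}
\textsc{Filter} updates the weights at most $T$ times and returns $w$ with $\sum_iw_i\ge0.99\ell$. If its input is $(\nu,\lambda)$-regular, then
\[
\|\bar y_w-\nu\|^2\le4\lambda/\ell\qquad\text{and}\qquad\sum_iw_i(y_i-\nu)(y_i-\nu)^T\preceq204\lambda I .
\]
\end{lemma}

We apply the filter to groups of bucket means. Take $K=G\ell\le n$ disjoint buckets of $\lfloor n/K\rfloor$ samples each, arranged in $G\le k$ groups of $\ell$ buckets. A clean bucket mean has covariance at most $\sigma^2I$, where $\sigma^2=12K/n$. Put
\[
\lambda=C_1\sigma^2(\ell+t).
\]
Each group draws from the tape an independent $D\times d$ matrix $\Pi$ with random entries $\pm1/\sqrt D$. Here $D=O(\ell)$ is a perfect square that is large enough for Fact~\ref{fact:embed}. If this $D$ exceeds $d$, we take $\Pi=I$ and $D=d$ instead.

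Let $Z_i$ denote the observed bucket means. Call a group \emph{good} if its $Z_i$ are $(\mu,\lambda)$-regular and $\|z\|/2\le\|\Pi z\|\le2\|z\|$ for all $z$ in the span of its vectors $Z_i-\mu$.

\begin{lemma}[groups]\label{lem:groups}
There are constants $C_1,C_2$ such that, for every adversary, with probability at least $1-2e^{-3k}$ at most $C_2k/\ell$ groups are not good.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:omit}. Fix $C_0=2C_2+1$. If $K\ge C_0k$, then on the event of Lemma~\ref{lem:groups} a strict majority of the groups are good.

The \emph{metric median} of a list of points is the listed point with the smallest ball around it that contains a strict majority of the list \citep[see][]{HS16}. If a strict majority lies within distance $a$ of $\mu$, then the metric median lies within $3a$ of $\mu$, because two strict majorities intersect.

\subsection{Two protocols}
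\begin{lemma}[filtering sketches]\label{lem:sketch}
For each integer $1\le G\le\min\{m,k\}$ there is a three-round protocol with $\tO(md+k\min\{k/G,d\})$ bits and squared robust radius $O((k+Gt)/n)$.
\end{lemma}
\begin{proof}
Take $\ell=\lceil C_0k/G\rceil$, so that $K=O(k)$. Use consecutive buckets and consecutive groups.

In the first round, each machine publishes the sum of its samples in the first bucket that it meets. Every bucket mean is then known to the machine on which the bucket starts. In the second round, that machine publishes $\Pi Z_i$. All machines run \textsc{Filter} on the sketches of each group, with bound $4\lambda$. In the third round, they publish the partial sums needed to form the weighted mean $Y=\sum_iw_iZ_i/\sum_iw_i$ of each group. There are at most $m+G$ such sums. The output is the metric median of the $G$ weighted means. In total, $O(md+KD)$ numbers are sent.

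For any vectors $z_i$ we have $\|\sum_iz_iz_i^T\|=\sup_{\|a\|=1}\|\sum_ia_iz_i\|^2$. So the sketches of a good group are $(\Pi\mu,4\lambda)$-regular. The vector $Y-\mu$ lies in the span on which $\Pi$ is accurate. By Lemma~\ref{lem:filter},
\[
\|Y-\mu\|^2\le4\|\Pi(Y-\mu)\|^2\le64\lambda/\ell=O\big((k+Gt)/n\big).
\]
A strict majority of the groups are good with probability at least $1-\delta$, which proves the claim.
\end{proof}

\begin{lemma}[filtering locally]\label{lem:local}
If $m\le k$, there is a one-round protocol with $\tO(md)$ bits and squared robust radius $O((d+k+\sqrt{mdk})/n)$ on $\cP_d$.
\end{lemma}
\begin{proof}
Each machine forms one group, with
\[
\ell=\big\lceil C_0(d+k+\sqrt{mdk})/m\big\rceil .
\]
Machine $j$ runs \textsc{Filter} on its own unsketched bucket means, with bound $\lambda$. It publishes their weighted mean $Y_j$ and their total weight $W_j\in[0.99\ell,\ell]$. Let $a=2\sqrt{\lambda/\ell}$, and let $Y^*$ be the metric median of the $Y_j$. Replace by $Y^*$ every $Y_j$ with $\|Y_j-Y^*\|>4a$. The output is $\sum_jW_jY_j/\sum_jW_j$.

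It suffices to show that the error is $O(\sigma)$. For the analysis, translate and rescale so that $\mu=0$ and $\sigma=1$. We must prove that $\|\sum_jW_jY_j\|=O(K)$. The choice of $K=m\ell$ ensures that
\begin{equation}\label{eq:K}
K\ge d+k\qquad\text{and}\qquad km\lambda=C_1(kK+kmd)=O(K^2).
\end{equation}
Assume the event of Lemma~\ref{lem:groups}, and the event of Fact~\ref{fact:trunc} for the bucket means before corruption. Together they have probability at least $1-3e^{-3k}\ge1-\delta$.

A good machine has $\|Y_j\|\le a$, so $\|Y^*\|\le3a$ and no good $Y_j$ is replaced. After the replacements, every $Y_j$ has norm at most $7a$. By \eqref{eq:K}, the machines that are not good contribute a vector of norm at most
\[
\frac{C_2k}{\ell}\cdot\ell\cdot7a=O\big(k\sqrt{m\lambda/K}\big)=O(\sqrt{kK})=O(K).
\]

The good machines contribute $\sum_iw_iZ_i$, where $i$ runs over their buckets. Fix a unit vector $v$. Call a bucket \emph{large} if it is corrupted or if $|\langle Z_i,v\rangle|>K/k$. By Fact~\ref{fact:trunc}, there are $O(k)$ large buckets, and the other buckets contribute $O(K)$ in direction $v$. By Cauchy--Schwarz, Lemma~\ref{lem:filter} and \eqref{eq:K}, the large buckets contribute at most
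\[
O(\sqrt k)\,\Big(\sum_iw_i\langle Z_i,v\rangle^2\Big)^{1/2}=O(\sqrt{km\lambda})=O(K).\qedhere
\]
\end{proof}

\subsection{Putting it together}
\begin{proof}[Proof of Theorem~\ref{thm:comm}]
For the lower bound, Fact~\ref{fact:gauss} supplies the terms $d$ and $k$. Put
\[
R=\min\{\sqrt{md/k},\ kd/(48B)\},
\]
so that $Rk\asymp\min\{\sqrt{mdk},k^2d/B\}$. If $R<1$, there is nothing more to prove. If $R\ge1$, then $B\ge md$ forces $m\le k/48$, and Proposition~\ref{prop:lower}(a) applies.

For the upper bound, the output $0$ has error at most one. If $m\ge k$, then $B\ge kd$ and we use Lemma~\ref{lem:sketch} with $G=1$. Suppose that $m<k$. Lemma~\ref{lem:local} gives the bound with $\sqrt{mdk}$. If $k^2/B\le m$, Lemma~\ref{lem:sketch} with $G=\lceil k^2/B\rceil$ gives the bound with $k^2d/B$. If $k^2/B>m$, then $\sqrt{mdk}\le k+md\le k+k^2d/B$, so Lemma~\ref{lem:local} already suffices.
\end{proof}

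\begin{proof}[Proof of Theorems~\ref{thm:stream}(i) and~\ref{thm:sweep}]
By padding samples with zeros, we may work in dimension $h$. Let $U$ be $pS$ for a streaming algorithm, and the worst-case number of returned bits for an algorithm that uses sweeps.

For any $m\le k$, the algorithm yields a protocol with $B=mU$. In the streaming case, each machine processes its block and publishes the state. In the case of sweeps, each machine receives at most $\lceil K/m\rceil\le2K/m$ whole buckets and publishes its part of every sum. Samples outside the buckets are never read and can be assigned to machines that have room for them. In both cases no machine needs to hold more than $2n/m$ samples.

Suppose that $R\ge1$ satisfies $40R^4\le h$ and $96R^5U\le h^2$. Take $m=\lceil R^4k/h\rceil\le2R^4k/h$. Then $m\le k/20$ and $B\le kh/(48R)$. Proposition~\ref{prop:lower}(b) shows that the squared radius is at least
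\begin{equation}\label{eq:poly}
c\min\Big\{1,\ \frac{R}{\log(R+1)}\cdot\frac kn\Big\}.
\end{equation}
Choose $R\ge2$, depending only on $\kappa$, with $cR/\log(R+1)>\kappa^2$, and set $C_\kappa=R$. Then \eqref{eq:poly} exceeds $\kappa^2k/n$, so one of the two suppositions fails. Either $U>h^2/(96R^5)$, or $h<40R^4$. Since $U\ge1$, both cases give $U\ge c_\kappa h^2$.
\end{proof}

\begin{remark}
The loss in accuracy is polynomial when $U$ is polynomially smaller than $h^2$. If $n\ge k$ and $h\le U\le h^2/96$, then \eqref{eq:poly} holds with $R=(h^2/(96U))^{1/5}$. Using Proposition~\ref{prop:lower}(a) with $m=\lceil R^2k/h\rceil$ instead, the squared robust radius is $\Omega(\min\{1,(h^2/U)^{1/3}k/n\})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stream}(ii)]
We implement the estimator of Lemma~\ref{lem:sketch} with $G=1$. Here $K=O(k)$, $D=O(h)$, $D\le d$ and $J,T=\tO(1)$. One pass regenerates the sketches $y_i=\Pi Z_i$ in order, using $\tO(d)$ bits. We store the $K$ weights and the $K$ scores.

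Consider one iteration of \textsc{Filter}. One pass computes $\bar y_w$. Divide the standard basis $e_1,\dots,e_D$ into batches of at most $\lfloor S/D\rfloor$ vectors. One pass multiplies every vector in a batch by $M_w$, so $J-1$ passes compute $M_w^{J-1}e_l$ for the whole batch. One more pass adds
\[
\sum_{l\text{ in the batch}}\langle y_i-\bar y_w,e_l\rangle\,\langle y_i-\bar y_w,M_w^{J-1}e_l\rangle
\]
to the $i$th score. After all batches, the scores are exact, and the weights can be updated without reading the data. The entries involved have common denominators and bit length $O(J\log(2nd))$, so the memory is $\tO(S)$. The number of passes is $O(TJ(1+D^2/S))$. A final pass computes $\sum_iw_iZ_i/\sum_iw_i$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:final}
Heavy tails leave the sample complexity of mean estimation unchanged, but at high confidence they raise its cost in communication, passes and iterations by polynomial factors. The reason is that an estimator must exclude a hidden direction with exponentially high probability, and exchanging a vector makes only bounded progress toward that goal.

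Two questions remain open. The first is the running time of unrestricted algorithms. Our bounds do not cover an algorithm that reads individual samples in an arbitrary adaptive order, or one that stores all bucket means and applies fast matrix multiplication. At $n\asymp d\asymp k$, \textsc{Filter} needs only polylogarithmically many matrix products. A polynomially superlinear time bound for all algorithms would therefore show that the matrix multiplication exponent exceeds two.

The second is the exact rate without corruptions when $B$ is small. Proposition~\ref{prop:lower}(b) matches Theorem~\ref{thm:comm}, up to logarithms, when $kd/B\le(md/k)^{1/4}$. For smaller $B$, we do not know whether clean samples allow a better rate.

\appendix
\section{Technical facts}
\begin{fact}[\citealp{Tal96}]\label{fact:t2}
Let $\Gamma$ be the standard Gaussian measure on a Euclidean space and let $P$ be a probability measure on that space. There is a coupling of $A\sim\Gamma$ and $A'\sim P$ with $\E\|A-A'\|^2\le2\KL(P\|\Gamma)$. For $P=\Gamma(\cdot\mid E)$, the right-hand side equals $2\log(1/\Gamma(E))$.
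\end{fact}

\begin{fact}\label{fact:chi}
Let $P=\bigotimes_l\cN(a_l,I-z_lz_l^T)$ and $P'=\bigotimes_l\cN(a_l,I)$, where $\|z_l\|^2\le1/2$. Every $[0,1]$-valued function $f$ satisfies $(\E_Pf)^2\le\exp(\sum_l\|z_l\|^4)\,\E_{P'}f$.
\end{fact}
\begin{proof}
A one-dimensional Gaussian integral for each factor gives
\[
\E_{P'}(dP/dP')^2=\prod_l(1-\|z_l\|^4)^{-1/2}\le\exp\Big(\sum_l\|z_l\|^4\Big).
\]
Now apply Cauchy--Schwarz and $f^2\le f$.
\end{proof}

\begin{fact}[classical lower bound]\label{fact:gauss}
For $k\ge1$, every estimator has squared radius $\Omega(\min\{1,(d+k)/n\})$ on the family $\{\cN(\mu,I):\|\mu\|\le1\}$.
\end{fact}
This is the standard consequence of Fano's inequality, for the term $d$, and of a two-point test, for the term $k$.

\begin{fact}[{\citealp[Section 2]{DKP20}}]\label{fact:dkp}
Let $z_1,\dots,z_\ell$ be i.i.d.\ centered vectors with covariance $\Sigma\preceq I$, and let $\zeta\in(0,1/2)$. Put $\Lambda=C(\zeta^{-1}+\zeta^{-2}\Tr\Sigma/\ell)$. With probability at least $1-e^{-c\zeta\ell}$, for every $M\succeq0$ with $\Tr M=1$, at least $(1-\zeta)\ell$ indices satisfy $z_i^TMz_i\le\Lambda$.
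\end{fact}

\begin{fact}[{\citealp[Theorem 4.6.1]{Ver18}}]\label{fact:embed}
Let $\Pi$ be a $D\times d$ matrix with independent uniform entries $\pm1/\sqrt D$, where $D\ge C\ell$. For any fixed subspace of dimension at most $\ell$, with probability at least $1-e^{-\ell}$ all $z$ in the subspace satisfy $\|z\|/2\le\|\Pi z\|\le2\|z\|$.
\end{fact}

\begin{fact}\label{fact:trunc}
Let $z_1,\dots,z_K\in\R^d$ be i.i.d.\ centered vectors with covariance at most $I$, where $K\ge d+k$. With probability at least $1-e^{-3k}$,
\[
\sup_{\|v\|=1}\sum_i\min\{|\langle z_i,v\rangle|,\,K/k\}=O(K).
\]
\end{fact}
\begin{proof}
Each summand has mean and variance at most one. By symmetrization and contraction, the supremum of the centered sums has expectation $O(\sqrt{Kd})$. By Talagrand's concentration inequality in the form of \citet{Bou02}, that supremum is $O(\sqrt{Kd}+\sqrt{Kk}+(K/k)k)$ with probability at least $1-e^{-3k}$.
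\end{proof}

\section{Omitted proofs from Section~\ref{sec:alg}}\label{app:omit}
\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Consider an iteration that changes the weights from $w$ to $w'$. Write $M=M_w$, $M'=M_{w'}$ and $\bar y=\bar y_w$. Note that $\sum_iw_i\tau_i=\Tr M^J$.

\emph{Termination.} We have $M'\preceq\sum_iw'_i(y_i-\bar y)(y_i-\bar y)^T\preceq M$. If $e$ is a unit eigenvector of $M'$ with eigenvalue $b$, Jensen's inequality gives $e^TM^{J-1}e\ge(e^TMe)^{J-1}\ge b^{J-1}$. Summing over an eigenbasis, as in \citet{JLT20}, we get
\[
\Tr(M')^J\le\Tr(M'M^{J-1})\le\sum_iw'_i\tau_i\le\tfrac12\Tr M^J .
\]
Initially $\Tr M^J\le(\sum_i\|y_i\|^2)^J$, so there are at most $T$ updates. The bound on the total weight holds by construction.

\emph{Location of the weighted mean.} Suppose that the input is regular with index set $H$, and that $\sum_iw_i\ge(1-3\varepsilon)\ell$. Since $\sum_iw_i(y_i-\bar y)=0$,
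\[
\Big(\sum_{i\in H}w_i\Big)(\bar y-\nu)=\sum_{i\in H}w_i(y_i-\nu)+\sum_{i\notin H}w_i(y_i-\bar y).
\]
By Cauchy--Schwarz, the right-hand side has norm at most $\sqrt{\ell\lambda}+\sqrt{\varepsilon\ell\|M\|}$. The weight of $H$ is at least $0.9\ell$. Hence
\begin{equation}\label{eq:center}
\ell\|\bar y-\nu\|^2\le3(\lambda+\varepsilon\|M\|).
\end{equation}

\emph{Loss of weight.} We show by induction that $\sum_iw_i\ge(1-3\varepsilon)\ell$ throughout, so that the algorithm never gives up. If the test in step (b) fails, then $\|M\|>100\lambda$, because $D^{1/J}\le2$. H\"older's inequality gives
\[
\frac{\Tr M^J}{\Tr M^{J-1}}\ge D^{-1/J}\|M\|\ge\frac{\|M\|}2 .
\]
On the other hand, by regularity and \eqref{eq:center},
\[
\frac{\sum_{i\in H}w_i\tau_i}{\Tr M^{J-1}}\le2\lambda+2\ell\|\bar y-\nu\|^2\le8\lambda+6\varepsilon\|M\|\le\frac{\|M\|}8 .
\]
So $H$ carries at most a quarter of the weighted score at the start of step (c). As $x$ grows from zero, the total weighted score stays above half of its initial value, and the score of $H$ does not increase. Thus $H$ never carries more than half of the current total.

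Each weight decreases at a rate equal to its current weighted score. Therefore $H$ loses no more weight in step (c) than its complement does. The complement has weight at most $\varepsilon\ell$ to begin with, so all executions of step (c) together remove at most $2\varepsilon\ell$. All roundings together remove at most $\varepsilon\ell$. This completes the induction.

At termination $\|M\|\le200\lambda$, so \eqref{eq:center} gives $\ell\|\bar y-\nu\|^2\le4\lambda$. The second claim follows from
\[
\sum_iw_i(y_i-\nu)(y_i-\nu)^T=M+\Big(\sum_iw_i\Big)(\bar y-\nu)(\bar y-\nu)^T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Consider one group. Let $z_i$ be its bucket means before corruption, centered at $\mu$ and divided by $\sigma$. Their covariance is at most $I$ and has trace at most $t$. Apply Fact~\ref{fact:dkp} with $\zeta=\varepsilon/4$. On the resulting event, the minimax theorem gives $a\in[0,1]^\ell$ with
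\[
\sum_ia_i\ge(1-\zeta)\ell\qquad\text{and}\qquad\sum_ia_iz_iz_i^T\preceq\ell\Lambda I .
\]
The set $H=\{i:a_i\ge1/2\}$ has at least $(1-\varepsilon/2)\ell$ elements and satisfies $\sum_{i\in H}z_iz_i^T\preceq2\ell\Lambda I\preceq C_1(\ell+t)I$. So the observed means are $(\mu,\lambda)$-regular if at most $\varepsilon\ell/2$ buckets of the group are corrupted.

A group can therefore fail to be good for three reasons. It may contain more than $\varepsilon\ell/2$ corrupted buckets, which happens for at most $10k/\ell$ groups. The event of Fact~\ref{fact:dkp} may fail; these failures are independent across groups. Its sketch may be inaccurate; given the observed data, these failures are also independent, and Fact~\ref{fact:embed} applies.

For each of the last two reasons, a group fails with probability at most $e^{-c\ell}$. The probability that at least $4k/(c\ell)$ groups fail for that reason is at most $2^Ge^{-4k}\le e^{-3k}$, since $G\le k$. The lemma follows with $C_2=10+8/c$.
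\end{proof}

\end{document}
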